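\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\mbP}{\mathbf P}
\newcommand{\mbE}{\mathbf E}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{A truncation approach to the mean-field limit of contact processes on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study branching random walks in which each site holds at most $m$ individuals; the case $m=1$ is the contact process. For every irreducible quasi-transitive kernel on an infinite locally finite graph, symmetric or not, we prove that the global extinction probability converges as $m\to\infty$ to that of the unconstrained walk. This settles the approximation problem for the global critical parameter left open by Bertacchi and Zucca. We also prove that the critical value of the contact process on any infinite connected vertex-transitive graph of degree $d$ satisfies $1\le d\lambda_c\le 1+C\sqrt{(\log d)/d}$, with $C$ an absolute constant, and that the order of the error is optimal. The proofs restart finite truncations of the process from seeds, and control crowding by means of a capacity.
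\end{abstract}

\begin{keyword}
branching random walk \sep contact process \sep extinction probability \sep mean-field limit \sep transitive graph
\MSC[2020] 60K35 \sep 60J80
\end{keyword}
\end{frontmatter}

\section{Introduction}

A branching random walk (BRW) describes a population living on a countable set of sites. Individuals die at rate one and, independently of each other, send offspring to nearby sites at rates proportional to a parameter $\lambda$. It is thus a branching process with countably many types. A more realistic model suppresses births at sites which already hold $m$ individuals. For $m=1$ this is the contact process, for which we refer to Liggett \cite{Lig}. The cap destroys independence, and a basic question is whether the BRW still predicts survival correctly when the cap is rarely felt.

A population may survive \emph{globally}, meaning that it is never empty, or \emph{locally}, meaning that it occupies a given site at arbitrarily large times. Let $\lambda_w\le\lambda_s$ be the corresponding critical parameters of the BRW, and $\lambda_w^{(m)}\le\lambda_s^{(m)}$ those of the capped process. Bertacchi and Zucca \cite{BZ} proved that $\lambda_s^{(m)}\to\lambda_s$ for quasi-transitive kernels. They obtained $\lambda_w^{(m)}\to\lambda_w$ when $\lambda_w=\lambda_s$, for walks with drift on $\mbZ^n$, and on homogeneous trees. Zucca \cite{Zuc} studied the problem in discrete time, and in that setting M\"uller \cite{Mul} solved it for symmetric walks on Cayley graphs, using invariant percolation. To our knowledge the general quasi-transitive case has remained open.

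The cap is also rarely felt when $m=1$ and every site has many neighbours. On a graph of degree $d$, the BRW predicts the critical value $\lambda_c=1/d$ for the contact process. This is known to be asymptotically correct for several families of graphs: lattices of high dimension \cite{Gri,HL81}, homogeneous trees \cite{Pem}, and spread-out lattices \cite{BDS,DP}. In the last family, $d\lambda_c-1$ has order $d^{-2/3}$, $(\log d)/d$ and $1/d$ in dimension one, two and at least three, respectively. These results use either a second moment bound, which needs the random walk to be sufficiently transient, or the geometry of the particular family. We know of no earlier estimate showing that $d\lambda_c\to1$ uniformly over transitive graphs. Bernoulli percolation on transitive graphs of large degree was recently studied in \cite{HST}; in that model graphs of linear growth have to be excluded.

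Here we answer both questions. Theorem~\ref{thm:cap} states that, for every irreducible quasi-transitive kernel on an infinite locally finite graph, the extinction probability of the capped process converges to that of the BRW. In particular $\lambda_w^{(m)}\to\lambda_w$. Theorem~\ref{thm:uniform} states that
\[
1\le d\lambda_c\le 1+C\sqrt{(\log d)/d}
\]
on every infinite connected vertex-transitive graph, and that the order of the error cannot be improved. Neither result assumes unimodularity or any rate of growth.

The dichotomy which ends the proof of Theorem~\ref{thm:cap} follows Braunsteins, Decrouez and Hautphenne \cite{BDH}, who showed that a branching process with countably many types is approximated, as far as global extinction is concerned, by truncated and augmented processes with finitely many types. They regard the individuals stopped by the truncation as \emph{seeds}. A dichotomy shows that seeds become either absent or numerous, and restarting the truncated process from the seeds gives a supercritical embedded process. Our survival arguments resemble these steps, with two differences. First, seeds which are close together compete for space. We therefore restart them in copies of the truncation placed along a path, so that the embedded process is an oriented percolation, as in the block constructions of \cite{BZ,Dur}.

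Second, a bound which is uniform over graphs forces us to use truncations of arbitrarily large size, inside which the contact process is far from a branching process. To control them we attach a \emph{capacity} to each finite configuration and show that it has positive drift. The capacity is a pathwise counterpart of the second moment method of \cite{Gri,HL81}; for the link between capacity and survival on trees, see Lyons \cite{Lyo}. It leads to an alternative. Either the capacity grows on the whole graph, or there is a finite set, which we call a \emph{trap}, in which the infection lasts long enough to seed a neighbouring copy.

Section~2 introduces the processes, and Section~3 contains the couplings and the regeneration from seeds. The capacity is studied in Section~4. We prove Theorem~\ref{thm:cap} in Section~5 and Theorem~\ref{thm:uniform} in Section~6. Two appendices contain the spectral estimates and the analysis of the extremal example.

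\section{Preliminaries}

Let $X$ be a countably infinite set and $k=(k(x,y))_{x,y\in X}$ a non-negative matrix. Distinct sites $x,y$ are adjacent if $k(x,y)+k(y,x)>0$. We write $\dist$ for the graph distance and $B(x,r)$ for balls. An automorphism is a bijection of $X$ which preserves $k$.

\begin{assumption}\label{ass}
The matrix $k$ is irreducible, its graph is locally finite, and its automorphism group has finitely many orbits on $X$.
\end{assumption}

In the BRW $\{Z_t\}$ each individual dies at rate $1$, and an individual at $x$ gives birth at $y$ at rate $\lambda k(x,y)$. In the capped process $\{Z^{(m)}_t\}$, births at sites holding $m$ individuals are suppressed. Let $q_x$ and $q_x^{(m)}$ be the probabilities that these processes become empty, starting from one individual at $x$. Set
\[
\lambda_w=\inf\{\lambda:q_x<1\},\qquad \lambda_w^{(m)}=\inf\{\lambda:q^{(m)}_x<1\}.
\]
By irreducibility these values do not depend on $x$.

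Recording only the orbit of each individual turns $\{Z_t\}$ into an irreducible branching process with finitely many types. By the Perron--Frobenius theorem there are $\kappa>0$ and $w:X\to(0,1]$, constant on orbits, with $kw=\kappa w$. The finite-type extinction criterion then gives $q_x<1$ if and only if $\beta:=\lambda\kappa>1$. The matrix
\begin{equation}\label{eq:K}
K(x,y)=\frac{k(x,y)w(y)}{\kappa w(x)}
\end{equation}
is stochastic. With $P_t=e^{-t(I-K)}$, the mean matrix of the BRW is
\begin{equation}\label{eq:M}
M_t(x,y):=\mbE_x Z_t(y)=e^{(\beta-1)t}P_{\beta t}(x,y)\,w(x)/w(y).
\end{equation}
All its entries are positive for $t>0$.

Let $V$ be a finite or countable set, and $c$ a non-negative matrix on $V$ with bounded row sums. The \emph{contact process} $\{\xi_t\}$ with rates $c$ is the non-explosive Markov chain on finite subsets of $V$ with generator
\[
\cL F(A)=\sum_{x\in A}\sum_{y\in V}c(x,y)\big[F(A\cup\{y\})-F(A)\big]+\sum_{x\in A}\big[F(A\setminus\{x\})-F(A)\big].
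\]
We write $\mbP_A$ for its law when $\xi_0=A$. It \emph{survives} if $\mbP_A(\xi_t\ne\emptyset\text{ for all }t)>0$ for some finite $A$. By additivity, $A$ can then be taken to be a single site.

\section{Pathwise construction of the truncated processes}

We build $\{\xi_t\}$ from independent Poisson processes of recovery marks, of rate $1$ at each site, and of infection arrows, of rate $c(x,y)$ from $x$ to $y$ \cite{Lig}. The process \emph{truncated to} $R\subseteq V$ uses only the arrows with both ends in $R$. It is increasing in $R$, in the rates and in the initial set. Truncations to disjoint sets are independent.

Under Assumption~\ref{ass}, the \emph{layered process} is the contact process on $X\times\{1,\dots,m\}$ with rates $c((x,i),(y,j))=\lambda k(x,y)/m$. Equivalently, each child of the BRW picks a uniform layer and is suppressed if that place is taken. Let $Y^{(m)}_t(x)$ be the number of occupied places above $x$.

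\begin{lemma}\label{lem:couple}
The following stochastic inequalities hold, each for processes with the same initial counts.
\begin{itemize}
\item[(i)] $Y^{(m)}\le Z^{(m)}\le Z^{(m+1)}\le Z$.
\item[(ii)] A sum of $n$ independent copies of $Z^{(m)}$ is dominated by $Z^{(nm)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Pair each individual of the smaller process with an individual of the larger one at the same site, and give partners the same birth and death clocks. If a birth is accepted in both processes, pair the children. If a birth at $y$ is accepted only in the smaller process, then the larger one is full at $y$ and had strictly more individuals there. The child can then be paired with an unpaired individual at $y$.
\end{proof}

The next lemma is the regenerative step. The members of the families $\cH_i$ play the role of seeds.

\begin{lemma}\label{lem:seed}
For each integer $\Delta\ge1$ there is $\eta_\Delta>0$ with the following property. Let $R_0,R_1,\dots$ be finite subsets of $V$ with $R_i\cap R_j=\emptyset$ for $|i-j|>\Delta$. Let $\cH_i$ be a non-empty family of non-empty subsets of $R_i$, let $T>0$, and let $a\ge0$ be an integer. Suppose that, for every $i$ and $A\in\cH_i$, with probability at least $1-\eta_\Delta$ the process truncated to $R_i$ and started from $A$ contains at time $T$ both a member of $\cH_{i+a}$ and a member of $\cH_{i+a+1}$. Then the contact process survives.
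\end{lemma}
\begin{proof}
Start from a member of $\cH_0$. Consider the pairs $(n,i)$ with $na\le i\le na+n$, with edges from $(n,i)$ to $(n+1,i+a)$ and $(n+1,i+a+1)$. If $\xi_{nT}$ contains a member of $\cH_i$, call the first one, in a fixed order, the seed of $(n,i)$. Declare $(n,i)$ closed if it has a seed and the process truncated to $R_i$, run from this seed during $[nT,(n+1)T]$, fails to produce the two required members. All other pairs are open.

Conditioning level by level shows that $\ell$ given pairs are all closed with probability at most $\eta_\Delta^\ell$, provided that $|i-j|>\Delta$ whenever $(n,i)$ and $(n,j)$ are two of them. For oriented site percolation satisfying this bound with $\eta_\Delta$ small enough, there is an infinite open path from $(0,0)$ with positive probability \cite[Theorem 4.1]{Dur}. By induction every pair on such a path has a seed, so the process is never empty.
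\end{proof}

\section{A capacity for finite configurations}\label{sec:cap}

In this section $0<\theta\le1/20$, and the rates of the contact process satisfy
\begin{equation}\label{eq:rates}
c(x,y)w(y)=(1+20\theta)\,w(x)K(x,y)
\end{equation}
for a substochastic matrix $K$ and a function $w:V\to(0,1]$ bounded away from $0$. We write $\ip{u}{f}=\sum_x u(x)f(x)$ and $\|u\|^2=\sum_x u(x)^2/w(x)$.

\begin{definition}
Let $f:V\to[0,1]$, and let $\Gamma$ be a symmetric matrix with bounded non-negative entries such that
\begin{equation}\label{eq:diag}
1\le w(x)\Gamma(x,x)\le1+\theta\qquad\text{for all }x\in V.
\end{equation}
The capacity of a finite set $A\subseteq V$ is
\[
\Phi(A)=\max\big\{2\ip uf-\ip u{\Gamma u}:\ u\ge0,\ u=0\text{ outside }A\big\}.
\]
\end{definition}

The maximum is attained because $\ip u{\Gamma u}\ge\|u\|^2$ for $u\ge0$. The function $\Phi$ is increasing, with $\Phi(\emptyset)=0$ and $\Phi(\{x\})=f(x)^2/\Gamma(x,x)$. Given $A$, let $u$ be a maximiser and put $g=f-\Gamma u$. Adding $t$ to $u(y)$ changes the objective by
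\begin{equation}\label{eq:vary}
2tg(y)-t^2\Gamma(y,y).
\end{equation}
Hence $g\le0$ on $A$, and $g=0$ wherever $u>0$. It follows that
\begin{equation}\label{eq:opt}
\Phi(A)=\ip uf=\ip u{\Gamma u},\qquad \Gamma(x,x)u(x)\le f(x).
\end{equation}
The inequality $g\le 0$ on $A$ is what makes the capacity useful: in the next proof, births which are suppressed would have contributed nothing.

\begin{lemma}\label{lem:drift}
Suppose that
\begin{equation}\label{eq:cond}
\ip u{Kg}\ge(1-\theta)\|u\|^2 .
\end{equation}
Then $\cL\Phi(A)\ge\theta\|u\|^2$ and $\cL e^{-\theta\Phi}(A)\le0$. With or without \eqref{eq:cond}, removing one site lowers $\Phi$ by at most $1$.
\end{lemma}
\begin{proof}
Take $y=x$ and $t=-u(x)$ in \eqref{eq:vary}. This shows that removing $x$ lowers $\Phi$ by at most $\ell_x=\Gamma(x,x)u(x)^2$. By \eqref{eq:diag} and \eqref{eq:opt},
\[
\ell_x\le1,\qquad D:=\sum_{x\in A}\ell_x\le(1+\theta)\|u\|^2 .
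\]
Taking $t=g_+(y)/\Gamma(y,y)$ shows that adding $y$ raises $\Phi$ by at least $a_y=w(y)g_+(y)^2/(1+\theta)$. We have $a_y\le1$ because $g\le f$, and $a_y=0$ for $y\in A$.

Since $K$ is substochastic, $K(g_+^2)\ge(Kg_+)^2$. Also $ws^2\ge2us-u^2/w$ for all real $s$. Therefore \eqref{eq:rates} and \eqref{eq:cond} give
\begin{align*}
B:=\sum_{x\in A}\sum_y c(x,y)a_y&\ge\frac{1+20\theta}{1+\theta}\sum_{x\in A}w(x)\,(Kg_+)(x)^2\\
&\ge\frac{1+20\theta}{1+\theta}\big(2\ip u{Kg}-\|u\|^2\big)
\ge\frac{(1+20\theta)(1-2\theta)}{1+\theta}\|u\|^2 .
\end{align*}
As $\theta\le1/20$, we obtain
\[
e^{-\theta}B-e^{\theta}D\ge\big[(1+20\theta)(1-4\theta)-(1+3\theta)\big]\|u\|^2\ge\theta\|u\|^2 .
\]
In particular $\cL\Phi(A)\ge B-D\ge\theta\|u\|^2$. For $0\le s\le1$ we have $1-e^{-\theta s}\ge\theta se^{-\theta}$ and $e^{\theta s}-1\le\theta se^{\theta}$. Thus
\[
\cL e^{-\theta\Phi}(A)\le-\theta e^{-\theta\Phi(A)}\big(e^{-\theta}B-e^\theta D\big)\le0.\qedhere
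\]
\end{proof}

As a first application we recover a criterion of the type proved in \cite{Gri,HL81}.

\begin{proposition}\label{prop:spread}
Suppose that $K$ is stochastic and that $P_t=e^{-t(I-K)}$ satisfies
\begin{equation}\label{eq:collide}
2w(x)\int_0^\infty\sum_y\frac{P_t(x,y)^2}{w(y)}\,dt\le1+\theta\qquad\text{for all }x\in V.
\end{equation}
Then the contact process with rates \eqref{eq:rates} survives.
\end{proposition}
\begin{proof}
Take $f=1$ and
\[
\Gamma(x,z)=2\int_0^\infty\sum_y \frac{P_t(x,y)P_t(z,y)}{w(y)}\,dt .
\]
Then \eqref{eq:diag} follows from \eqref{eq:collide} and $P_t(x,x)\ge e^{-t}$, and $\Gamma$ is bounded by the Cauchy--Schwarz inequality. Regard $u$ as a row vector. By \eqref{eq:opt} and $K1=1$,
\[
\ip u{Kg}=\ip u{(I-K)\Gamma u}=-\int_0^\infty\frac{d}{dt}\|uP_t\|^2\,dt=\|u\|^2 .
\]
There is no term at infinity, since $\|uP_t\|^2$ is integrable. By Lemma~\ref{lem:drift}, $e^{-\theta\Phi(\xi_t)}$ is a bounded supermartingale. It equals $1$ after extinction, so the extinction probability from $\{x\}$ is at most $e^{-\theta/\Gamma(x,x)}<1$.
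\end{proof}

\section{Convergence of $\{q^{(m)}\}$ to $q$}

We return to Assumption~\ref{ass}, with $K$ given by \eqref{eq:K}. Set
\[
J=\max_{x\in X}\int_0^\infty\sum_yP_t(x,y)^2\,dt\in(0,\infty].
\]
When $J$ is finite we shall use Proposition~\ref{prop:spread}. When $J$ is infinite the BRW accumulates on single sites, and we first arrange such sites along a path.

\begin{lemma}\label{lem:path}
Suppose that $\beta>1$ and $J=\infty$. Then there are $T>0$, an integer $a\ge0$ and sites $x_0,x_1,\dots$ such that
\begin{itemize}
\item[(i)] $\inf_i\dist(x_i,x_{i+j})\to\infty$ as $j\to\infty$;
\item[(ii)] the pairs $(x_i,x_{i+a})$ and $(x_i,x_{i+a+1})$, $i\ge0$, lie in finitely many orbits of the automorphism group, and $M_T>1$ on each of them.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $o$ for which the integral defining $J$ diverges. Since $\sum_yP_t(o,y)^2\le\sup_yP_t(o,y)$, this supremum does not decay exponentially. Hence $\sup_{t,y}M_t(o,y)=\infty$ by \eqref{eq:M}. There is $c_0>0$ such that every $y$ has $M_1(y,z)\ge c_0$ for some $z$ in the orbit of $o$. We can therefore find $t_0$ and an automorphism $\gamma$ with $M_{t_0}(o,\gamma o)\ge2$. By the semigroup property,
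\[
M_{nt_0}(o,\gamma^no)\ge2^n\qquad\text{for all }n\ge1.
\]

Suppose first that the sites $x_i=\gamma^io$ are distinct. Then $\dist(x_i,x_{i+j})=\dist(o,x_j)\to\infty$ by local finiteness. With $T=at_0+1$ we have $M_T(x_i,x_{i+a+j})\ge2^aM_1(o,x_j)$ for $j=0,1$, and (ii) holds for large $a$.

Otherwise $\gamma^po=o$ for some $p\ge1$, so $M_{npt_0}(z,z)\ge2^{np}$ on the orbit of $o$. The pairs $(x,y)$ with $\dist(x,y)\le1$ lie in finitely many orbits. Hence $M_{npt_0+2}(x,y)\ge c_12^{np}$ for all such pairs, with $c_1>0$ independent of $n$. Take $a=0$, $T=npt_0+2$ with $n$ large, and any geodesic ray $(x_i)$.
\end{proof}

\begin{theorem}\label{thm:cap}
Suppose that Assumption~\ref{ass} holds. Then, for every $\lambda>0$ and $x\in X$,
\[
\lim_{m\to\infty}q^{(m)}_x=q_x .
\]
In particular, $\lambda_w^{(m)}\to\lambda_w$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:couple}, $q_x^{(m)}$ is non-increasing in $m$ and at least $q_x$. We may thus assume $\beta>1$. We first show that the layered process survives for some $m$. For this purpose we may lower $\lambda$, so that $\beta=1+20\theta$ with $0<\theta\le1/20$.

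\medskip
\textbf{Assume that $J<\infty$.} The layered process satisfies \eqref{eq:rates} with weight $w(x)$ at $(x,i)$ and with the stochastic matrix whose entries are $K(x,y)/m$. The semigroup of this matrix has entries
\[
e^{-t}\mathbf 1\{(x,i)=(y,j)\}+\frac1m\big(P_t(x,y)-e^{-t}\mathbf 1\{x=y\}\big).
\]
The sum of their squares over $j$ is at most $e^{-2t}\mathbf 1\{x=y\}+P_t(x,y)^2/m$. So the left side of \eqref{eq:collide} is at most $1+2J/(m\min w)$, and Proposition~\ref{prop:spread} applies for large $m$.

\medskip
\textbf{Assume that $J=\infty$.} Take $T$, $a$ and $(x_i)$ from Lemma~\ref{lem:path}. By its part (ii), each of the following choices can be made uniformly in $i$.

By monotone convergence there is $r$ such that the BRW started at $x_i$, with births outside $B(x_i,r)$ suppressed, has mean greater than $1$ at both $x_{i+a}$ and $x_{i+a+1}$ at time $T$. By part (i) there is $\Delta$ such that $B(x_i,r)\cap B(x_j,r)=\emptyset$ for $|i-j|>\Delta$. By the law of large numbers there is $N$ such that, starting from $N$ individuals at $x_i$, this truncated BRW has at least $N$ individuals at each of the two targets at time $T$, with probability at least $1-\eta_\Delta/2$.

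Only finitely many births occur before time $T$. Hence the probability that one of them is suppressed in the layered process tends to $0$ as $m\to\infty$. For large $m$, Lemma~\ref{lem:seed} therefore applies with $R_i=B(x_i,r)\times\{1,\dots,m\}$ and with $\cH_i$ the family of $N$-element subsets of $\{x_i\}\times\{1,\dots,m\}$.

\medskip
In both cases Lemma~\ref{lem:couple}(i) and Assumption~\ref{ass} give $m_0$ and $p>0$ such that $q_y^{(m_0)}\le1-p$ for all $y$. We conclude with a dichotomy, as in \cite{BDH}. While the BRW has fewer than $n$ individuals, its chance of dying out within one unit of time is bounded below. So on survival its size almost surely reaches $n$. Until that time it coincides with $Z^{(nm_0)}$. Use the $n$ individuals then present as seeds of $n$ independent copies of $Z^{(m_0)}$. Lemma~\ref{lem:couple}(ii) gives
\[
1-q_x^{(nm_0)}\ge(1-q_x)\big(1-(1-p)^n\big),
\]
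and we let $n\to\infty$.
\end{proof}

\section{A uniform bound for transitive graphs}

Let $G$ be an infinite connected vertex-transitive simple graph with vertex set $V$ and finite degree $d$. We consider the contact process with rate $\lambda$ along each edge, and write $\lambda_c(G)$ for the infimum of the $\lambda$ for which it survives. From now on $w=1$, and $K$ is the adjacency matrix divided by $d$.

\subsection{A motivating example}

Let $G_d$ be the Cartesian product of $\mbZ$ with the complete graph on $d-1$ vertices. It is transitive of degree $d$. It is also recurrent, so Proposition~\ref{prop:spread} does not apply. When $d\lambda=1+\varepsilon$, the time for which a clique holds the infection is governed by the factor $e^{d\varepsilon^2/2}$. To seed the next clique, this factor has to be a power of $d$. The following statement is proved in \ref{app:ex}.

\begin{proposition}\label{prop:ex}
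For all large $d$, we have $d\lambda_c(G_d)\ge1+\frac12\sqrt{(\log d)/d}$.
\end{proposition}

We shall show that, whenever \eqref{eq:collide} fails, $G$ contains a finite set which behaves like one of these cliques. Its size cannot be bounded in terms of $d$, so the argument of Section~5 is not available.

\subsection{Traps}

In this subsection
\begin{equation}\label{eq:theta}
\theta=C_0\sqrt{(\log d)/d},\qquad \lambda=(1+20\theta)/d .
\end{equation}
Here $C_0\ge400$ is an absolute constant, fixed in the proof of Proposition~\ref{prop:trap}, and $d$ exceeds a sufficiently large absolute constant. In particular $\theta\le1/20$ and $\theta\sqrt d\ge400$. For $F\subseteq V$, let $K_F$ be the restriction of $K$ to $F\times F$. When $F$ is finite and non-empty, let $s(F)$ be the largest eigenvalue of $K_F$.

\begin{definition}
Let $\psi(n)=\frac\theta2(1+n/d)^{-1/2}$. A finite non-empty set $F\subset V$ is a trap if $s(F)>1-\psi(|F|)$.
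\end{definition}

The next two lemmas concern only the matrix $K$, and are proved in \ref{app:spec}.

\begin{lemma}\label{lem:notrap}
If $G$ has no trap, then \eqref{eq:collide} holds.
\end{lemma}

Suppose now that traps exist, and fix a trap $S$ of smallest cardinality $v$. Extremal choices of this kind are a familiar way to find expanders inside a graph; see \cite{KS}. Let $s_1\ge s_2\ge\cdots$ be the eigenvalues of $K_S$, and let $\varphi\ge0$ be a unit eigenvector for $s_1$. Put
\[
\delta=\psi(v),\qquad\mu=\delta/100,\qquad\rho=s_1+\mu,\qquad \Gamma=\rho\,(\rho I-K_S)^{-1}(I+K_S^2).
\]
Since $1-\delta<s_1\le\min\{1,v/d\}$ and $\delta\le\theta/2$, we have
\begin{equation}\label{eq:sizes}
v\ge d/2,\qquad \delta\ge\tfrac14\theta\sqrt{d/v}\ge100v^{-1/2},\qquad \theta\mu/3\ge1/v,\qquad|\rho-1|\le\delta .
\end{equation}
The matrix $\Gamma$ is symmetric, and its entries are non-negative because $\rho>s_1$.

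\begin{lemma}\label{lem:trap}
For all $x,y\in S$:
\begin{itemize}
\item[(i)] $S$ is connected and $s_2\le1-1.09\,\delta$;
\item[(ii)] $v^{-2}\le\varphi(x)^2\le300/v$;
\item[(iii)] $1\le\Gamma(x,x)\le1+\theta$;
\item[(iv)] $v^{-3}\le\mu(\rho I-K_S)^{-1}(x,y)\le1$.
\end{itemize}
\end{lemma}

We now apply Lemma~\ref{lem:drift} inside $S$, with two choices of $f$. The term $K_S^2$ in $\Gamma$ hardly changes the diagonal, but it supplies an extra drift which is needed to reach the scale \eqref{eq:theta}.

\begin{proposition}\label{prop:trap}
Consider the contact process truncated to $S$. There is an increasing family of subsets of $S$, called established, such that for every non-empty $A\subseteq S$:
\begin{itemize}
\item[(i)] $\mbP_A(y\in\xi_t\text{ for some }t\le v^2)\ge v^{-8}$ for all $y\in S$;
\item[(ii)] $\mbP_A(\xi_t\text{ is established for some }t\le v^2)\ge v^{-8}$;
\item[(iii)] if $A$ is established, then $\mbP_A(\xi_t=\emptyset)\le(1+vt)v^{-50}$ for all $t\ge0$.
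\end{itemize}
\end{proposition}
\begin{proof}
The truncated process satisfies \eqref{eq:rates} with the matrix $K_S$, and $\Gamma$ satisfies \eqref{eq:diag}. We have $\Gamma=h(K_S)$, where
\begin{equation}\label{eq:h}
h(s)=\frac{\rho(1+s^2)}{\rho-s}=1+\frac s\rho+\Big(\rho+\frac1\rho\Big)\frac{s^2}{\rho-s}.
\end{equation}
By Lemma~\ref{lem:trap}(i), $\rho-s_2\ge\delta/10$. Hence
\begin{equation}\label{eq:hb}
h(s_i)\le3/\mu\quad(i\ge1),\qquad h(s_i)\le3+30s_i^2/\delta\quad(i\ge2).
\end{equation}
For any $f$, the identity $K_S\Gamma=\rho\Gamma-\rho(I+K_S^2)$ and \eqref{eq:opt} give
\begin{equation}\label{eq:key}
\ip u{K_Sg}=\ip u{K_Sf-\rho f}+\rho\|u\|^2+\rho\|K_Su\|^2 .
\end{equation}

We begin with a hitting estimate. Suppose that $v^{-3}\le f\le1$, and that \eqref{eq:cond} holds for all sets outside some family. Let $\tau$ be the hitting time of that family. By \eqref{eq:opt} and \eqref{eq:hb}, $\Phi\le v$ and $\Phi\le3\|u\|^2/\mu$. So Lemma~\ref{lem:drift} and \eqref{eq:sizes} give $\cL\Phi\ge\Phi/v$ before time $\tau$, and $e^{-t/v}\Phi(\xi_t)$ stopped at $\tau$ is a submartingale. At time $v^2$ this yields
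\[
\tfrac12v^{-6}\le\Phi(A)\le v\big(\mbP_A(\tau\le v^2)+e^{-v}\big).
\]
Since $v\ge d/2$ is large,
\begin{equation}\label{eq:hit}
\mbP_A(\tau\le v^2)\ge v^{-8}.
\end{equation}

For (i), take $f=\mu(\rho I-K_S)^{-1}(\cdot,y)$, which lies in $[v^{-3},1]$ by Lemma~\ref{lem:trap}(iv). Then $K_Sf-\rho f$ vanishes off $y$. For a set not containing $y$, the right side of \eqref{eq:key} is thus at least $\rho\|u\|^2\ge(1-\theta)\|u\|^2$. Now \eqref{eq:hit} gives (i).

For (ii) and (iii), take $f=\varphi/\max\varphi$. By Lemma~\ref{lem:trap}(ii), $v^{-1}\le f\le1$ and $\|f\|^2\ge v/300$. Call a set established if its capacity is at least $b:=\mu\|f\|^2/6$. Expand $\Phi=\ip u{\Gamma u}$ in eigenvectors of $K_S$. As $\ip u\varphi=\Phi/\|f\|$, the bounds \eqref{eq:hb} give
\[
\Phi\le\frac{3\Phi^2}{\mu\|f\|^2}+3\|u\|^2+\frac{30}\delta\|K_Su\|^2 .
\]
If $\Phi<b$, the first term on the right is at most $\Phi/2$, and so
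\[
\mu\Phi\le0.06\,\delta\|u\|^2+0.6\|K_Su\|^2 .
\]
The first term on the right of \eqref{eq:key} equals $-\mu\Phi$. Therefore
\[
\ip u{K_Sg}\ge(\rho-0.06\,\delta)\|u\|^2\ge(1-\theta)\|u\|^2
\]
for every set which is not established. Now \eqref{eq:hit} gives (ii).

By Lemma~\ref{lem:drift}, $\cL e^{-\theta\Phi}\le0$ on sets which are not established. On established sets, infections do not increase $e^{-\theta\Phi}$, and each of the at most $v$ possible recoveries multiplies it by at most $e^\theta\le2$. Thus $\cL e^{-\theta\Phi}\le ve^{-\theta b}$ everywhere. For established $A$ we obtain
\[
\mbP_A(\xi_t=\emptyset)\le\mbE_Ae^{-\theta\Phi(\xi_t)}\le(1+vt)e^{-\theta b}.
\]
Finally, by \eqref{eq:theta} and \eqref{eq:sizes},
\[
\theta b\ge10^{-6}\,\theta^2\sqrt{dv}=10^{-6}C_0^2\sqrt{v/d}\,\log d .
\]
Since $v\ge d/2$, we have $\log v\le3\sqrt{v/d}\,\log d$. Hence $\theta b\ge50\log v$ if $C_0$ is a large enough absolute constant, which proves (iii).
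\end{proof}

\subsection{Convergence to the mean-field value}

In a trap, producing a seed at a prescribed site costs a fixed power of $v$, while an established infection lasts for a much higher power of $v$. This allows the infection to pass from one copy of the trap to the next.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that every infinite connected vertex-transitive graph $G$ of finite degree $d$ satisfies
\[
1\le d\lambda_c(G)\le1+C\sqrt{\frac{\log d}{d}} .
\]
For all large $d$ there is such a graph with $d\lambda_c(G)\ge1+\frac12\sqrt{(\log d)/d}$.
\end{theorem}
\begin{proof}
The inequality $d\lambda_c\ge1$ follows from Lemma~\ref{lem:couple}, and the last assertion is Proposition~\ref{prop:ex}. The graph contains a copy of $\mbZ$, so $\lambda_c(G)\le\lambda_c(\mbZ)\le2$ by \cite{HL78}. It is therefore enough to prove survival under \eqref{eq:theta} for large $d$. If there is no trap, this follows from Lemma~\ref{lem:notrap} and Proposition~\ref{prop:spread}.

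Otherwise let $S$ and $v$ be as above. Let $x_0,x_1,\dots$ be a geodesic ray. By transitivity, for each $i$ some automorphism maps $S$ onto a set $S_i$ containing $x_i$. As $S$ is connected, $S_i\subseteq B(x_i,v-1)$. Put $T=v^{22}$ and $\eta=v^{-10}$. Call $A\subseteq S_i$ \emph{viable} in $S_i$ if the process truncated to $S_i$ and started from $A$ is non-empty at time $T$ with probability at least $1-\eta$. Viable sets are non-empty, and they exist by Proposition~\ref{prop:trap}(ii) and (iii).

\medskip
\textbf{Passing to a neighbouring trap.} Let $j\in\{i,i+1\}$. Let $\{\xi_t\}$ be truncated to $S_i\cup S_j$ and started from a set which is viable in $S_i$. We claim that
\begin{equation}\label{eq:relay}
\mbP(\xi_T\text{ contains a set viable in }S_j)\ge1-3\eta .
\end{equation}
Let $\tau$ be the first time at which $\xi_t\cap S_j$ is established in $S_j$. From any non-empty configuration, $\tau$ occurs within time $3v^2$ with probability at least $v^{-18}$. Indeed, at worst three things must happen in turn. First $x_i$ is infected, by Proposition~\ref{prop:trap}(i). Then $x_i$ infects $x_j$ within one unit of time, which has probability at least $e^{-1}(1-e^{-1/d})\ge v^{-2}$. Then the infection becomes established in $S_j$, by Proposition~\ref{prop:trap}(ii). The Markov property now gives
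\[
\mbP(\tau>T,\ \xi_T\ne\emptyset)\le(1-v^{-18})^{\lfloor v^{20}/3\rfloor}\le\eta .
\]
Since the initial set is viable, $\mbP(\tau\le T)\ge1-2\eta$.

On $\{\tau\le T\}$, let $\{\zeta_t\}_{t\ge\tau}$ be truncated to $S_j$ and started from $\xi_\tau\cap S_j$ at time $\tau$. Then $\zeta_t\subseteq\xi_t$. Given the past at time $\tau$, Proposition~\ref{prop:trap}(iii) shows that $\zeta_{2T}=\emptyset$ with probability at most $(1+2vT)v^{-50}\le\eta^2$. If $\zeta_T$ is not viable, then $\zeta_{2T}=\emptyset$ with conditional probability greater than $\eta$. So $\zeta_T$ fails to be viable with probability at most $\eta$, and \eqref{eq:relay} follows.

\medskip
\textbf{Regeneration.} For $n\ge0$, let $R_n$ be the union of the $S_i$ with $2vn\le i\le2v(n+1)$, and let $\cH_n$ be the family of sets viable in $S_{2vn}$. Every $z\in R_n$ satisfies
\[
2vn-v<\dist(x_0,z)<2vn+3v,
\]
so $R_n\cap R_{n'}=\emptyset$ for $|n-n'|>1$. Start the process truncated to $R_n$ from a member of $\cH_n$. Apply \eqref{eq:relay} $2v$ times with the index held fixed, and $2v$ times with the index increasing by one. With probability at least $1-12v\eta$, the process contains a member of $\cH_n$ and a member of $\cH_{n+1}$ at time $2vT$. For large $d$ we have $12v\eta=12v^{-9}\le\eta_1$. Lemma~\ref{lem:seed}, with $a=0$ and $\Delta=1$, gives survival.
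\end{proof}

For the nearest-neighbour BRW on a transitive graph, this makes Theorem~\ref{thm:cap} quantitative and uniform in the graph.

\begin{corollary}
If $k$ is the adjacency matrix of a graph as in Theorem~\ref{thm:uniform}, then for every $m\ge1$,
\[
1\le\frac{\lambda_w^{(m)}}{\lambda_w}\le1+C\sqrt{\frac{\log(dm)}{dm}} .
\]
\end{corollary}
\begin{proof}
Here $\lambda_w=1/d$. The layered process is the contact process with rate $\lambda/m$ on an infinite connected vertex-transitive graph of degree $dm$. Apply Theorem~\ref{thm:uniform} and Lemma~\ref{lem:couple}(i).
\end{proof}

For large $d$, the proof of Theorem~\ref{thm:uniform} uses transitivity only to place copies of one trap along a ray. We do not know whether the bound holds for all infinite connected regular graphs.

\appendix
\section{Proofs of the spectral estimates}\label{app:spec}

Let $U=V$ if there is no trap, and $U=S$ otherwise. For $x\in U$, let $\nu_x$ be the spectral measure of $K_U$ at $x$. It is a probability measure on $[-1,1]$, with mean $K(x,x)=0$. We first show that
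\begin{equation}\label{eq:nash}
N(t):=\int s^2e^{-2t(1-s)}\,\nu_x(ds)\le\frac1{d(1+\theta t/10)^2}+\frac4{|U|},
\end{equation}
where $4/\infty=0$. The argument is the standard passage from a Faber--Krahn inequality to a heat kernel bound \cite{GMT,Grig}.

Let $p_t=e^{-t(I-K_U)}K_U(\cdot,x)$, extended by zero outside $U$. Then $p_t\ge0$, $\sum_yp_t(y)\le1$, and $N(t)=\|p_t\|^2\le N(0)\le1/d$. Moreover $N'=-2\mathcal E(p_t)$, where
\[
\mathcal E(p)=\ip p{(I-K)p}=\tfrac12\sum_{y,z}K(y,z)\big(p(y)-p(z)\big)^2 .
\]
Suppose that $N=N(t)>4/|U|$, and let $\bar p=(p_t-N/4)_+$. From $\bar p^{\,2}\ge p_t^2-Np_t/2$ we get $\|\bar p\|^2\ge N/2$. The support of $\bar p$ has at most $4/N<|U|$ points, so it is not a trap. Therefore
\[
-N'\ge2\mathcal E(\bar p)\ge\psi(4/N)\,N\ge\frac\theta2\sqrt{dN/5}\;N .
\]
Thus $(dN)^{-1/2}$ starts at a value at least $1$, and grows at rate at least $\theta/10$ while $N>4/|U|$. As $N$ is non-increasing, this proves \eqref{eq:nash}.

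\begin{proof}[Proof of Lemma~\ref{lem:notrap}]
By symmetry of $K$, the left side of \eqref{eq:collide} equals
\[
\int\frac{\nu_x(ds)}{1-s}=1+\int\frac{s^2}{1-s}\,\nu_x(ds)=1+2\int_0^\infty N(t)\,dt\le1+\frac{20}{d\theta}\le1+\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
We begin with (ii). Setting $\varphi$ to zero at $x$ gives a test vector of norm at most $1$. It shows that $s(S\setminus\{x\})\ge s_1-2s_1\varphi(x)^2$. Since $S\setminus\{x\}$ is not a trap and $\psi$ is convex,
\[
2\varphi(x)^2\ge\psi(v-1)-\psi(v)\ge|\psi'(v)|=\frac{\delta}{2(v+d)}\ge\frac\delta{6v}.
\]
With \eqref{eq:sizes}, this gives $\varphi(x)^2\ge v^{-2}$. For the upper bound take $t=1/\delta$ in \eqref{eq:nash}:
\[
s_1^2e^{-2}\varphi(x)^2\le\frac{100\delta^2}{d\theta^2}+\frac4v\le\frac{29}v .
\]
As $s_1\ge39/40$, we obtain $\varphi(x)^2\le300/v$.

For (i), a disconnected trap would have a smaller trap among its components, so $S$ is connected. Let $\chi\perp\varphi$ be an eigenvector for $s_2$. It changes sign because $\varphi>0$. Replacing $\chi$ by $-\chi$ if necessary, we may assume that $F=\{\chi>0\}$ has at most $v/2$ points. On $F$ we have $K_S\chi_+\ge s_2\chi_+$. Hence $s_2\le s(F)\le1-\psi(v/2)$. Since $v\ge d/2$, we have $\psi(v/2)\ge\sqrt{6/5}\,\delta\ge1.09\,\delta$.

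For (iii), every eigenvalue $s$ satisfies $\rho-s\ge\mu$, and hence
\[
1-s+\delta\le(\rho-s)+2\delta\le201(\rho-s).
\]
By \eqref{eq:h} and \eqref{eq:nash},
\begin{align*}
0\le\Gamma(x,x)-1&=\Big(\rho+\frac1\rho\Big)\int\frac{s^2}{\rho-s}\,\nu_x(ds)\\
&\le1206\int_0^\infty e^{-2\delta t}N(t)\,dt\le1206\Big(\frac{10}{d\theta}+\frac2{v\delta}\Big).
\end{align*}
By \eqref{eq:sizes}, $v\delta\ge d\theta/6$. The last expression is thus at most $27000/(d\theta)$, which is at most $\theta$ because $\theta\sqrt d\ge400$.

For (iv), the upper bound holds because $(\rho I-K_S)^{-1}$ has norm $1/\mu$. This matrix is the integral over $t\ge0$ of the non-negative matrices $e^{-t(\rho I-K_S)}$. By (i), $s_1-s_2\ge9\mu$. So by (ii), for $t\ge(\log v)/(3\mu)$,
\[
e^{-t(\rho I-K_S)}(x,y)\ge e^{-\mu t}\big(\varphi(x)\varphi(y)-e^{-9\mu t}\big)\ge\tfrac12v^{-2}e^{-\mu t}.
\]
Integrating over these $t$ gives $\mu(\rho I-K_S)^{-1}(x,y)\ge\frac12v^{-7/3}\ge v^{-3}$.
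\end{proof}

\section{Proof of the result related to the example}\label{app:ex}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $\varepsilon=\frac12\sqrt{(\log d)/d}$ and $\lambda=(1+\varepsilon)/d$. Truncate the process to one clique and start it from one site. Its size is a birth and death chain, with birth rate $\lambda j(d-1-j)$ and death rate $j$ in state $j$. Let $t_j$ be the expected time spent in state $j$. The chain jumps exactly once from $1$ to $0$, and for $j\ge1$ it jumps equally often from $j$ to $j+1$ and back. So $t_1=1$ and $(j+1)t_{j+1}=\lambda j(d-1-j)t_j$. The expected total time for which sites are infected is therefore
\[
W=\sum_{j\ge1}jt_j\le\sum_{j\ge0}\exp\Big(\varepsilon j-\frac{j^2}{2d}\Big)\le e^{d\varepsilon^2/2}\big(1+\sqrt{2\pi d}\big)=O(d^{5/8}).
\]

Call an infection arrow from an infected site to another clique a seed. Let each seed start an independent copy of the truncated process at its endpoint, and let these copies produce seeds in turn. The union of the copies dominates the contact process on $G_d$. To see this, assign each infected site of the contact process to one copy in which it is infected, and let it use the recovery marks and outgoing arrows of that copy.

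The copies form a Galton--Watson process with mean offspring $2\lambda W=O(d^{-3/8})$. For large $d$ this is less than $1$. There are then finitely many copies almost surely, each with a finite lifetime, so the contact process dies out.
\end{proof}

\end{document}
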